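# A Single-Scale Criterion for Quasi-local Decoding of Topological Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Quasi-local decoders are often tuned by comparing their output with that of a global decoder on small systems. We prove that such a test, passed at one system size, controls arbitrarily large systems. Suppose that noise followed by a finite-range recovery leaves a density of violated checks below a universal constant. A renormalization-group decoder then restores the logical information, up to a fixed logical unitary, with stretched-exponentially small error. The noise may be strong, coherent, nonunital, or correlated over a finite range, and the code may be any lattice stabilizer code with local topological order. For translation-invariant noise this gives a dichotomy: either recovery needs a range linear in the system size, or a polylogarithmic range suffices. For the toric code under Pauli noise, including depolarizing noise, we obtain more. A local-global matching ratio close to one at a single size yields a decoder with fixed-size first-stage patches, exponentially small logical failure, and a mismatch that decays exponentially in the buffer. Logarithmic buffers then suffice, and are necessary for dephasing and depolarizing noise. We assume perfect measurements and do not optimize constants.

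## I. Introduction

A topological memory stores information globally but reveals its errors through local checks [1,2]. A fast decoder must act on small neighborhoods of those checks, although its success depends on the global effect of all its decisions. This tension is greatest near threshold, where errors are dense and the usual counting arguments fail.

Sang, Zou, and Hsieh studied the problem by truncating minimum-weight perfect matching (MWPM) to a block and a buffer [3]. Dehghani, Gopalakrishnan, and Gullans [4] developed this into a design method for the dephased toric code. They measured the probability $R_{\rm match}$ that local and global corrections agree on a target of side $a$ with buffer $b$, fitted an exponential decay of the mismatch in $b$, and found a crossing near $p=0.09$ for $a=b=d/8$. They then built a composite renormalization-group (RG) decoder from patches of that size. Their evidence is numerical, and their first-round patches grow with the distance $d$.

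Rigorous guarantees mostly concern weak noise. They cover clustering and automaton decoders [5–7], polylogarithmic-range implementations of clustering [8], and general non-Pauli noise on Abelian and non-Abelian codes [9]. At stronger noise, Sang and Hsieh obtain quasi-local recovery by assuming exponential decay of the conditional mutual information (CMI) along the whole noise evolution [10]. Local error correction has also been used to detect topological order from measured snapshots [11].

We ask whether a test at one scale can replace both the weak-noise assumption and the assumption of decay at all scales. The difficulty is that a sparse syndrome need not come from a sparse error. After strong noise and a first round of correction, the residual error may be dense, and for non-Pauli noise there may be no error configuration at all.

We obtain three results.

1. A small density of violated checks after any finite-range circuit guarantees that the logical information can be recovered (Theorem 1).
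2. A recovery of range $d_0/8$ at one size $d_0$ yields polylogarithmic-range recovery at all multiples of $d_0$ (Theorem 2). Small CMI at one scale is enough for this.
3. For Pauli noise, $R_{\rm match}\approx1$ at one size yields exponential logical suppression and an exponential buffer law (Theorem 3). Thus wherever the statistic of Ref. [4] tends to one, patches of size $d/8$ can be replaced by patches of constant size.

Our scope is one round of noise with perfect syndrome measurements. We report no simulations and prove no numerical threshold near $0.09$.

Section II gives the definitions. Section III derives a recursion for the defect density, and Sec. IV turns it into a decoder. Section V proves the finite-size criterion, and Sec. VI treats the matching ratio and buffer selection. Sections VII and VIII discuss complexity and extensions. The Appendix proves Theorem 3.

## II. Local circuits, defect density, and matching ratio

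We first fix the codes and the meaning of locality. Sites form a $D$-dimensional torus of side $d$, with $n=d^D$ sites and the $\ell^\infty$ metric. We write $X^{+t}$ for the sites within distance $t$ of a set $X$.

Each site carries a fixed number of qubits and of Pauli checks. The checks commute, and each is supported within distance $1$ of its site. A violated check is a *defect*. For the toric code, a site carries the edges pointing right and up, one star, and one plaquette.

We assume local topological order, in a form modeled on Ref. [12].

**(LTO)** A Pauli operator that is supported in a cube of side at most $d/2$ and commutes with all checks is, up to a phase, a product of checks attached within distance $2$ of that cube.

The toric code satisfies (LTO), because a cycle inside a square bounds faces in that square.

A *circuit* adds ancillas in the state $|0\rangle$, applies a unitary $U$, and discards the ancillas. The unitary is a sequence of layers, each a product of mutually commuting gates. The circuit has *range* $r$ if the largest gate diameters of its layers sum to at most $r$. Conjugation by $U$ or $U^\dagger$ then enlarges supports by at most $r$. Measurement and feedback are included as controlled gates, so classical communication counts toward the range.

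The *defect density* of a circuit $\Phi$ at scale $r$ is

$$
\varepsilon(\Phi,r)=\max_{\rho,\,T}\ \Pr\big[\Phi(\rho)\text{ has a defect in }T\big],
\tag{1}
$$

where $\rho$ ranges over code states and $T$ over cubes of side $r$.

**Lemma 1.** All code states have the same reduced state on a cube of side at most $d/2$. That state factorizes over any two subsets at distance at least $3$.

*Proof.* A Pauli operator in the cube has expectation zero if it anticommutes with a check. Otherwise (LTO) fixes its expectation. Now let $P=P_XP_Y$ be supported on two subsets at distance at least $3$. No check meets both, so $P$ commutes with all checks exactly when both factors do. In that case both factors are stabilizers up to phases. In either case $\langle P\rangle=\langle P_X\rangle\langle P_Y\rangle$. ∎

Consequently, after a range-$r$ circuit, observables at distance at least $2r+3$ are uncorrelated, provided that their $r$-neighborhoods lie in a common cube of side at most $d/2$.

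To define the matching ratio, partition the toric code into $a\times a$ *cells*. The *class* of a cell is its position modulo $8$ in each direction. A *patch rule* assigns a Pauli correction to each cell from the syndrome within distance $b\le a$ of it. The rule may depend on the class. All cells read the original syndrome and act simultaneously on disjoint qubits.

On the torus with $d=8a$, take any global decoder that returns a correction with the observed syndrome. Following Ref. [4], set

$$
R_{\rm match}=\min_A\ \Pr\big[\text{the patch and global corrections agree on the cell }A\big].
\tag{2}
$$

The mismatch is $\epsilon_{\rm match}=1-R_{\rm match}$. Neither decoder has to be MWPM.

## III. Scaling of the defect density under one RG round

We next show that one round of clustering squares the defect density. The round is a variant of the Bravyi–Haah decoder [5]. Their analysis starts from a sparse error, whereas ours uses only the syndrome.

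**Cleaning round at scale $r$.**

1. Measure all checks.
2. Link defects at distance at most $5r$, and call the connected components clusters.
3. Call a cluster *removable* if its diameter is at most $5r$ and it is the full syndrome of some Pauli operator supported within distance $10r$ of it.
4. For each removable cluster, apply one such operator, chosen by a fixed translation-invariant rule.

The round deletes the removable clusters and creates no defects. The measurement layer has range $2$. The correction at a site depends only on outcomes within distance $20r$, so the correction layer has range $40r$.

Define

$$
N=23^D,\qquad \Gamma=2\cdot42^DN^2,\qquad \varepsilon_0=\frac1{e\Gamma}.
\tag{3}
$$

For $D=2$, $\varepsilon_0\approx3.7\times10^{-10}$.

**Lemma 2.** Let $\Phi$ have range $r\ge4$, with $42r\le d/8$. Let $\Phi'$ be $\Phi$ followed by a cleaning round at scale $r$. Then $\Phi'$ has range $42r$, and

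$$
\varepsilon(\Phi',42r)\le\Gamma\,\varepsilon(\Phi,r)^2.
\tag{4}
$$

*Proof.* The range is at most $r+2+40r\le42r$. Write $\varepsilon=\varepsilon(\Phi,r)$, and fix a code state and a cube $T$ of side $r$. Partition $\Omega=T^{+11r}$ into $N$ cubes of side $r$. All observables below, together with their $r$-neighborhoods, lie in a cube of side $26r\le d/2$, so Lemma 1 applies.

Suppose a defect in $T$ survives the round. There are two cases.

*Two distant defects.* Suppose $\Omega$ contains two defects at distance greater than $5r$. They lie in two cubes of the partition whose checks have supports at distance at least $3r+1\ge2r+3$. Defects in two such cubes occur independently. This case therefore has probability at most $N^2\varepsilon^2$.

*One isolated cluster.* Otherwise the defects in $\Omega$ have diameter at most $5r$. They form a complete cluster $C$, since any defect linked to them would also lie in $\Omega$. The cluster survives, so it is not removable. Set

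$$
Q_1=T^{+6r},\qquad Q_2=T^{+9r}.
$$

Each $Q_i$ contains the supports of the checks in $C$ and lies within distance $10r$ of $C$. Hence no Pauli operator on $Q_i$ has syndrome $C$.

The syndromes of Pauli operators on $Q_i$ form a linear space over $\mathbb F_2$, and $C$ lies outside it. So there is a set $J$ of checks meeting $Q_i$ that has even overlap with all those syndromes and odd overlap with $C$.

The product of the checks in $J$ commutes with every Pauli operator on $Q_i$. It therefore acts trivially there and is supported in the shell $Q_i^{+2}\setminus Q_i$. Its measured value is $-1$, because $C$ contains every defect in $\Omega$.

Let $F_i$ be the event that some product of checks meeting $Q_i$, and acting trivially on $Q_i$, has value $-1$. We have shown that both $F_1$ and $F_2$ occur. Each $F_i$ requires a defect in $\Omega$, so $\Pr(F_i)\le N\varepsilon$.

However, the projector onto $F_i$ is supported on its shell alone. The two shells are at distance at least $3r-1\ge2r+3$. Thus $F_1$ and $F_2$ are independent, and this case also has probability at most $N^2\varepsilon^2$.

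Adding the two cases and summing over the $42^D$ cubes in a cube of side $42r$ gives Eq. (4). ∎

The second case is the essential one. An isolated charge is detected separately on each surrounding shell, and a finite-range circuit cannot correlate the shells. This makes an isolated charge quadratically unlikely without any reference to the error that produced it.

## IV. Composite RG decoder for arbitrary noise

Removing defects is useful only if the encoded state survives. Reference [3] proves that local noise cannot destroy the information in the toric code without driving it out of its mixed-state phase. We need a quantitative statement of this kind for all codes satisfying (LTO).

Let $F_e(\Phi,W)$ be the entanglement fidelity between $\Phi$, restricted to the code space, and a logical unitary $W$.

**Lemma 3.** Let $\Phi$ have range $r$, with $4\le r\le d/8$. Suppose that for every code state its output has a defect with probability at most $\delta$. Then some logical unitary $W$ satisfies

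$$
1-F_e(\Phi,W)\le(8n+1)\delta.
\tag{5}
$$

*Proof.* We may assume $4n\delta<1$. Let $V\psi=U(\psi\otimes|0\rangle)$ be the isometry of $\Phi$ on the code space, and put $P=VV^\dagger$.

Let $q_x$ project onto the event that a check at $x$ is violated or the ancilla at $x$ is not in $|0\rangle$. The projectors $G_x=Uq_xU^\dagger$ commute, and

$$
P=\prod_x(1-G_x),\qquad 1-P\le\sum_xG_x.
$$

Each $G_x$ is supported in a cube of side $2r+3\le d/2$.

Fix a logical Pauli operator $L$ and a site $x$. The cleaning lemma [13] states that if a region supports no nontrivial logical operator, every logical Pauli operator has a representative acting trivially on it. By (LTO), there is therefore a stabilizer $g$ such that $Lg$ commutes with $G_x$.

For a normalized code state $\psi$, we have $G_xV\psi=0$ and $\|(1-g)V\psi\|\le2\sqrt\delta$. It follows that $\|G_xLV\psi\|\le2\sqrt\delta$. Summing squares over $x$, and then over an orthonormal basis of the $K$-dimensional code space, gives

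$$
\operatorname{Tr}(PLPL^\dagger)\ge K(1-4n\delta).
\tag{6}
$$

Factor the output space as $\mathcal H_L\otimes\mathcal H_E$. Here $\mathcal H_L$ is the logical subsystem, and $\mathcal H_E$ holds the syndrome and the ancillas. Put $\tau=K^{-1}\operatorname{Tr}_LP$. Averaging $LPL^\dagger$ over logical Pauli operators gives $I\otimes\tau$. Equation (6) then becomes

$$
\operatorname{Tr}\tau^2\ge1-4n\delta.
$$

So $\tau$ has an eigenvector $|j\rangle$ with eigenvalue at least $1-4n\delta$. The contraction $M=(I\otimes\langle j|)V$ satisfies

$$
\operatorname{Tr}|M|\ge\operatorname{Tr}M^\dagger M\ge K(1-4n\delta).
$$

Write $M=W|M|$ with $W$ unitary. Since $M$ is a Kraus operator of the channel into $\mathcal H_L$, that channel has entanglement fidelity at least $(1-4n\delta)^2$ with $W$. Requiring a trivial output syndrome as well costs at most $\delta$. ∎

Now let $\Phi$ consist of the noise and a first recovery round. Append cleaning rounds at scales $r_0,\dots,r_{k-1}$, where $r_j=42^jr$, and call the result $\Phi_k$.

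**Theorem 1.** Let $\Phi$ have range $r\ge4$ and defect density $\varepsilon(\Phi,r)\le\varepsilon_0$. Whenever $r_k\le d/8$, the circuit $\Phi_k$ has range $r_k$, and there is a logical unitary $W$ such that

$$
\varepsilon(\Phi_k,r_k)\le\Gamma^{-1}e^{-2^k},
\qquad
1-F_e(\Phi_k,W)\le n^2e^{-2^k}.
\tag{7}
$$

*Proof.* By Lemma 2, each round replaces $\Gamma\varepsilon$ by at most its square. Initially $\Gamma\varepsilon\le1/e$, which gives the first bound. The probability of a defect anywhere is then at most $n\Gamma^{-1}e^{-2^k}$. Lemma 3 gives the second bound, since $\Gamma>9$. ∎

Put $\gamma=\ln2/\ln42\approx0.185$. Using all allowed rounds gives

$$
1-F_e\le n^2\exp\!\big[-(d/336r)^\gamma\big].
\tag{8}
$$

A prescribed infidelity $\delta$ is reached with range

$$
r_k\le42r\,\big[\ln(n^2/\delta)\big]^{1/\gamma},
\qquad 1/\gamma<5.4,
\tag{9}
$$

provided that this is at most $d/8$.

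The unitary $W$ depends on the circuit, but not on the input state or the measurement outcomes. It cannot be omitted, because $\Phi$ could itself be a transversal logical gate.

## V. Finite-size criterion and the range of recovery

Theorem 1 needs no translation invariance. When the code and the noise are translation invariant, its hypothesis can be checked on one finite torus. In this section we assume (LTO) at every size considered.

**Theorem 2.** Let $\mathcal N$ be a translation-invariant noise circuit. Suppose that on one torus of side $d_0\ge32$ there is a recovery $\mathcal R_0$ with these properties:

- The circuit $\mathcal R_0\circ\mathcal N$ has range at most $d_0/8$.
- For some code state, its output has a defect with probability at most $\varepsilon_0$.

Then Eqs. (7)–(9) hold, with $r=\lfloor d_0/8\rfloor$, on every torus whose side is a multiple of $d_0$. The first recovery round is the periodic repetition of $\mathcal R_0$.

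*Proof.* Repeat each gate periodically. Two overlapping gates span a set of diameter at most $d_0/4$, which embeds in the small torus. Gates within a layer therefore still commute, and the repeated circuit has range $r$. The noise repeats to the same noise on the large torus.

The backward light cone of the checks in a cube of side $r$ lies in a cube of side $3r+2\le d_0/2$. The gates there are identical on the two tori. So are the reduced code states, because (LTO) determines each Pauli expectation from nearby checks.

The defect probability in the cube is thus the same on both tori, and by Lemma 1 it does not depend on the code state. It is at most $\varepsilon_0$, so Theorem 1 applies. ∎

Call $\mathcal N$ *locally recoverable* if this hypothesis holds for some $d_0$. Theorem 2 gives a dichotomy:

- If $\mathcal N$ is not locally recoverable, then at every size $d\ge32$, every recovery of total range at most $d/8$ leaves a defect with probability greater than $\varepsilon_0$.
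- If it is, then range $O(\log^{5.4}d)$ gives inverse-polynomial infidelity along the multiples of $d_0$.

In particular, the minimal range needed to restore the code space cannot grow as a fractional power such as $\sqrt d$.

Local recoverability is also an open condition. By Eq. (7), on a sufficiently large multiple of $d_0$ the hypothesis of Theorem 2 holds with strict inequality. That probability depends continuously on the noise gates. The hypothesis therefore survives all sufficiently small translation-invariant changes of those gates, including coherent ones.

The criterion can also be stated without naming a decoder. Take $D=2$, on-site noise, and $d_0=64a$ with $a$ even. Color the $a\times a$ cells with four colors in a $2\times2$ pattern. Starting from the maximally mixed code state, let $\tau_j$ be the state with noise applied only to cells of color greater than $j$. For a cell $A$, let $B$ be the surrounding ring of width $a/2$, and let $C$ be the rest of the torus.

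**Corollary 1.** Suppose that, in natural units,

$$
I(A:C|B)_{\tau_j}\le(\varepsilon_0/4096)^2
\tag{10}
$$

for $j=1,\dots,4$ and every cell $A$ of color $j$. Then the noise is locally recoverable.

*Proof.* We use the recovery step of Ref. [10]. For any state $\tau$ and any channel $\mathcal N_A$, the universal recovery theorem [14] supplies a channel $\mathcal R_A$ on $AB$ such that

$$
\|\mathcal R_A\mathcal N_A(\tau)-\tau\|_1\le2\sqrt{I(A:C|B)_\tau}.
$$

Regions $AB$ of one color are disjoint, so their recovery maps form one layer. That layer approximately maps $\tau_{j-1}$ to $\tau_j$. The four layers have total range at most $8a=d_0/8$.

There are $4096$ cells. By the triangle inequality, the final state is within trace-norm distance $2\varepsilon_0$ of the code state $\tau_4$. Its defect probability is therefore at most $\varepsilon_0$. ∎

This replaces exponential decay along a continuous noise path [10] by finitely many inequalities at one scale.

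## VI. Matching ratio and adaptive buffer selection

We now specialize to the toric code with Pauli errors that are independent and identically distributed across sites. Correlations between $X$ and $Z$ errors are allowed. In this setting the bounds become exponential and no logical unitary is needed.

Let $\beta$ be the largest probability, over cell classes, that a cell contains a defect after a patch rule is applied. This event depends only on the errors in the surrounding $7\times7$ block of cells. Hence $\beta$ is the same on all tori whose side is a multiple of $8a$.

If the patch and global corrections agree on a cell and its eight neighbors, that cell has no remaining defect. Therefore

$$
\beta\le9\,(1-R_{\rm match}).
\tag{11}
$$

We complete the patch rule to a *two-stage decoder*, treating star and plaquette defects separately in the second stage.

1. Apply the patch rule.
2. Regard cells as the vertices of a coarse square lattice. Mark the cells that contain an odd number of defects.
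3. Find a minimum-size set $\bar c$ of coarse edges whose boundary is the marked set. Break ties by giving the $i$th coarse edge the weight $1+3^{-i}$.
4. For each edge of $\bar c$, flip one fixed qubit connecting its two cells. Each cell now contains an even number of defects. Pair them inside the cell by a fixed rule.

The window version has a square target of side $a'$ made of cells, and a buffer $b'=(m+2)a$. It solves step 3 only on the cells within $m$ cells of the target, leaving the parity of outside cells unconstrained. It commits only the correction on the target. All the syndrome data it needs lie within distance $b'$ of the target.

**Theorem 3.** There is an absolute constant $\beta_*>0$ with the following property. Suppose a patch rule has $\beta\le\beta_*$, as it does whenever $R_{\rm match}\ge1-\beta_*/9$. Then, for every $d$ that is a multiple of $16a$, the two-stage decoder has logical failure probability

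$$
P_{\rm fail}\le2e^{-d/a}.
\tag{12}
$$

For $b'\ge4a$ and $a'+2b'\le d$, the mismatch between this decoder and its window version satisfies

$$
\epsilon_{\rm match}(a',b')\le8\,\frac{a'}a\,e^{-b'/a}.
\tag{13}
$$

The proof is in the Appendix. Its main step shows that the residual error of the patch rule, although it may be dense, is stabilizer-equivalent to a sparse error.

Equation (13) is a rigorous counterpart, for the two-stage decoder, of the buffer suppression fitted for MWPM in Ref. [4]. The certified cell size $a$ bounds the decay length. For a mismatch tolerance $\eta$, it suffices to choose

$$
b'=a\,\max\left\{4,\ \left\lceil\ln\frac{8a'}{a\eta}\right\rceil\right\}.
\tag{14}
$$

Take $a'=a$ and $\eta=\delta a^2/d^2$. One simultaneous layer of windows, with buffer $O(a\log(d/\delta))$, then reproduces the entire two-stage correction with probability at least $1-\delta$.

The value of $\beta_*$ in the Appendix is extremely small, but Sec. III improves the usable constant. The patch round has range $r=3a+2$ and defect density at most $36\beta$ at that scale. If $36\beta\le\varepsilon_0$, append $k$ cleaning rounds. Regroup the lattice into cells whose side is the least multiple of $8a$ that is at least $r_k$. This side is at most $4r_k$, so we obtain a new patch rule with $\beta\le16\,\varepsilon(\Phi_k,r_k)$. By Eq. (7), an absolute constant $k$ brings this below $\beta_*$. Thus $1-R_{\rm match}\le10^{-12}$ suffices, at the cost of enlarging $a$ by a constant factor.

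The logarithmic buffer is optimal in order. Suppose that multiplying an error by $Z$ on one qubit changes its probability by at most a factor $1/\lambda$, for some $\lambda>0$. This holds for dephasing and depolarizing noise with $0<p<1$.

**Proposition 1.** Suppose a deterministic correction at each site depends only on checks within distance $t$. The probability that it removes all defects is at most

$$
\exp\!\left[-\tfrac12\lambda^{2t+6}\left\lfloor\frac d{4t+7}\right\rfloor^2\right].
\tag{15}
$$

*Proof.* Assume $d\ge4t+7$, since otherwise the bound is trivial. Take a straight $Z$ string of length $2t+6$ starting at $x$, and let $Q=\{x\}^{+(t+1)}$. Adding this string to the error changes the correction only within distance $t$ of its two ends.

The correction on edges leaving $Q$ is therefore unchanged, while the string leaves $Q$ once. So the parity of the remaining star defects in $Q$ changes, and at least one of the two errors leaves a defect in $Q$.

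That event consequently has probability at least $\lambda^{2t+6}/2$. It depends only on errors within distance $2t+3$ of $x$, so the torus contains $\lfloor d/(4t+7)\rfloor^2$ independent copies of it. ∎

For these noise models the dichotomy is therefore sharp. Either every pair of decoders has $R_{\rm match}<1-10^{-12}$ at every size in the family $a=b=d/8$, or the smallest sufficient decoding radius is $\Theta(\log d)$ along the multiples of a fixed size.

## VII. Complexity and fast-decoding implications

We finally consider the cost of these constructions at fixed noise. The first round acts on patches whose size does not depend on $d$. Its cost per patch is constant, even if the patch solver is an exhaustive search or a general quantum channel.

For arbitrary noise, inverse-polynomial infidelity takes $O(\log\log d)$ further rounds. In each round, a site finds nearby clusters and solves binary linear systems of polylogarithmic size. With one processor per site, the classical time is polylogarithmic and the total work is $d^D\,\mathrm{polylog}\,d$.

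For Pauli noise, Eq. (14) requires only matching problems on $O(\log^2d)$ coarse vertices, all solved in parallel. The Appendix also shows that the effective coarse error is local stochastic, with a rate that tends to zero with $\beta$. For sufficiently small $\beta$, the second stage can therefore be replaced by any decoder with a threshold against such noise, for example the automaton of Ref. [6].

## VIII. Discussion and outlook

The matching ratio is a finite-size certificate of decodability, and evaluating it requires syndrome samples but no knowledge of the underlying errors. If $R_{\rm match}\to1$ below the crossing observed in Ref. [4], then fixed-size first-stage patches give exponential logical suppression throughout that interval. Conversely, at any noise rate where optimal decoding fails, $R_{\rm match}$ stays bounded away from one for every pair of decoders.

Several limitations remain. Our constants are too small to be tested against existing simulations, so we have not verified the criterion at any rate near $0.09$. For non-Pauli noise the suppression is stretched exponential, whereas Ref. [9] obtains exponential bounds under its weak-noise hypothesis. The periodic constructions apply to multiples of a fixed size.

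We also have not shown that local recoverability extends up to the optimal threshold. Negari et al. describe a noisy memory with a phase in which global decoding succeeds but quasi-local decoding is obstructed [15]. Their example suggests that some locality hypothesis is needed for general noise. Deciding whether the two thresholds coincide for depolarizing noise or amplitude damping is a natural next step, as is extending the criterion to faulty measurements.

## Appendix: Proof of Theorem 3

We write Pauli operators additively and ignore phases. Distances in this Appendix are measured in cells.

Let $\omega=(\omega_T)$ list the errors in the cells. Let $z(\omega)$ be the error plus the patch correction. Its restriction to a cell depends only on $\omega$ within distance $2$. Its syndrome in a cell depends only on $\omega$ within distance $3$.

### 1. A periodic reference error

Number the cell classes $1,\dots,64$. Given an error $\omega^0$ with period $8$ cells, let $\omega^{(j)}$ equal the random error $\omega$ on classes $1,\dots,j$, and equal $\omega^0$ elsewhere. Let $E(j,T)$ be the event that $z(\omega^{(j)})$ has a defect in $T$. For fixed $\omega^0$, its probability depends only on $j$ and the class of $T$.

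First draw the $64$ cells of $\omega^0$ independently from the noise distribution. The cells of any $7\times7$ block have distinct classes. Every hybrid $\omega^{(j)}$ therefore has the original noise distribution on such a block, and $\Pr E(j,T)\le\beta$.

By averaging, we can fix $\omega^0$ so that

$$
\sum_{j=0}^{64}\ \sum_{\text{classes }T}\Pr E(j,T)\le\beta_1:=4160\,\beta.
\tag{A1}
$$

Assume $\beta_1<1$. The events with $j=0$ are deterministic, so none of them occurs. Thus $z(\omega^0)$ has no syndrome.

Moreover, $z(\omega^0)$ is periodic, and the torus contains an even number of periods in each direction. It therefore commutes with all straight logical operators, and so it is a stabilizer.

### 2. The residual error is equivalent to a sparse error

Passing from $\omega^{(j-1)}$ to $\omega^{(j)}$ changes only the cells of class $j$. Consequently

$$
z(\omega^{(j)})+z(\omega^{(j-1)})=\sum_{T\text{ of class }j}\Delta_T,
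$$

where $\Delta_T$ is supported in the $5\times5$ block around $T$. These blocks are three cells apart, so no check meets two of them.

Call a cell $T$ of class $j$ *bad* if either of these two hybrids leaves a defect in the $7\times7$ block around $T$. By Eq. (A1), this has probability at most $\beta_1$. It depends only on $\omega$ within distance $6$ of $T$.

If $T$ is not bad, then $\Delta_T$ has no syndrome and is a stabilizer by (LTO). Summing over $j$ gives

$$
z(\omega)\equiv\xi:=\sum_{T\text{ bad}}\Delta_T
\pmod{\text{stabilizers}}.
\tag{A2}
$$

Consider the $Z$ component. The $X$ component is treated identically on the dual lattice. Define the coarse chain $\bar\xi$ by taking the parity of $\xi$ on the edges joining each pair of adjacent cells. Its boundary is the marked set of the decoder.

A coarse edge can belong to $\bar\xi$ only if one of the $30$ cells within distance $2$ of its endpoints is bad. This event has probability at most $30\beta_1$ and depends only on errors within distance $8$ of those endpoints.

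Each such dependence region meets at most $3000$ of these regions, counting itself. Any set $S$ of coarse edges thus contains at least $|S|/3000$ edges with disjoint dependence regions. When $30\beta_1\le1$, it follows that

$$
\Pr(S\subseteq\bar\xi)\le q^{|S|},
\qquad q=(30\beta_1)^{1/3000}.
\tag{A3}
$$

Choose $\beta_*$ so that $32q^{1/4}\le e^{-2}/2$ whenever $\beta\le\beta_*$. This also ensures $30\beta_1<1$.

Call a connected set of coarse edges *heavy* if at least a quarter of its edges lie in $\bar\xi$. At most $16^\ell$ connected sets of $\ell$ edges contain a given vertex $v$, because each is traced by a walk of length $2\ell$. Each has at most $2^\ell$ subsets. Hence, for $m\ge1$,

$$
\Pr[\text{some heavy set of at least }m\text{ edges contains }v]
\le\sum_{\ell\ge m}(32q^{1/4})^\ell\le e^{-2m}.
\tag{A4}
$$

### 3. Logical failure

We now use the minimum-weight argument of Ref. [2]. Each connected component of $\bar c+\bar\xi$ has even degree at every vertex. Adding it to $\bar c$ preserves the boundary, so by minimality at least half its edges lie in $\bar\xi$.

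The logical class of the final residual error is fixed by its parities across two lines of cell boundaries. By Eq. (A2), it is the class of $\bar c+\bar\xi$. Failure therefore requires a noncontractible component, which is heavy and has at least $d/a$ edges.

Summing Eq. (A4) over vertices and over the two sectors gives

$$
P_{\rm fail}\le2(d/a)^2e^{-2d/a}\le2e^{-d/a}.
$$

This is Eq. (12).

### 4. Local-global mismatch

Let $\Omega$ be the set of cells within distance $m$ of the target. The window solution $\bar c_\Omega$ uses the coarse edges incident to $\Omega$ and satisfies the parity constraints in $\Omega$. Let $\bar\xi_\Omega$ be the restriction of $\bar\xi$ to those edges.

As before, every component of $\bar c_\Omega+\bar\xi_\Omega$ has at least half its edges in $\bar\xi$.

Now consider $\bar c+\bar c_\Omega$ on the same edges. A component with all its vertices in $\Omega$ could be added to either solution without violating a constraint. The two weight changes would be opposite, and they would be nonzero by the tie-breaking rule. One of them would contradict optimality. Hence every component reaches a vertex outside $\Omega$.

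If the committed corrections differ, then $\bar c$ and $\bar c_\Omega$ differ on an edge incident to the target. There is therefore a path $\pi$ in $\bar c+\bar c_\Omega$, of at least $m$ edges, that starts at a boundary cell of the target and leaves $\Omega$.

Each edge of $\pi$ lies in $\bar c+\bar\xi$ or in $\bar c_\Omega+\bar\xi_\Omega$. Let $H_1$ and $H_2$ be the unions of the components of these two sets, respectively, that contain an edge of $\pi$. Then $H=H_1\cup H_2$ is connected, contains $\pi$, and satisfies

$$
|H\cap\bar\xi|\ge\tfrac12\max(|H_1|,|H_2|)\ge\tfrac14|H|.
$$

So $H$ is heavy. There are at most $4a'/a$ boundary cells and two sectors, and Eq. (A4) gives

$$
\epsilon_{\rm match}\le8(a'/a)e^{-2m}.
$$

Finally, $b'\ge4a$ implies $2m\ge m+2=b'/a$. This proves Eq. (13). ∎
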